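\documentclass[aps,pra,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Infinitely many solitary waves in a cylindrical Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical studies of the Gross-Pitaevskii equation in an infinitely long
cylindrical trap have produced finitely many solitary waves at each velocity,
on a dispersion curve that ends on the sound line. We analyze the
three-dimensional equation without approximation and prove that this picture is
incomplete. There is a critical value of the dimensionless coupling $\gamma$,
between $1+\sqrt2$ and $10$, at and slightly above which every velocity just
below the Landau velocity is shared by infinitely many axisymmetric solitary
waves of finite energy. Bound states with any number of density dips exist for
an open set of couplings and velocities. Shallow dark solitons do not exist just
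below the speed of sound for any $\gamma\ge10$. The proofs rest on a property of
the Bogoliubov spectrum that we establish at all couplings: the Landau velocity
equals the speed of sound if and only if the leading dispersive correction to
the phonon frequency is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional (1D) Gross-Pitaevskii (GP) equation has exactly one dark
soliton at each subsonic velocity \cite{tsuzuki}, whose dispersion is the
classical counterpart of the Lieb mode \cite{lieb}. The solitons seen in atomic
condensates \cite{burger} live instead in three-dimensional (3D) traps. Komineas
and Papanicolaou \cite{kp,kpl} therefore computed the axisymmetric solitary
waves of an infinite cylindrical trap numerically. At coupling $\gamma=1$ they
found one quasi-1D sequence. At $\gamma=10$ and $20$ they found hybrids of
solitons and vortex rings, on a finite number of branches joined by cusps. In
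each case the lowest branch was described as reaching the speed of sound $c$,
where the wave becomes a weak rarefaction pulse. Later calculations added
branches without axial symmetry \cite{kp2,mb1,mb2} and kept $c$ as the limiting
velocity.

There are indications that the fast end of this family is more delicate. In the
Thomas-Fermi regime the phonon dispersion bends downward
\cite{zaremba,stringari}, and Fedichev and Shlyapnikov \cite{fedichev} found
numerically that the Landau velocity $v_L$ then falls below $c$. Kamchatnov and
Shchesnovich \cite{ks} used a Gaussian Ansatz for the radial profile to derive a
Korteweg-de Vries equation whose dispersive term changes sign at
$\gamma\approx3.9$. These are the results closest to ours. They do not address
the solitary waves near the change of sign, or the number of solitary waves of
the full equation. The rigorous constructions known to us concern a uniform
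background, in strips \cite{lgs,ags,gp} or in the plane \cite{glqw}.

Our aim is to show, for the harmonic trap and the full 3D equation, that the
number of solitary waves with a given velocity can be infinite. We also give an
exact criterion, valid at all couplings, for a sequence of dark solitons to end
on the sound line. The approach was suggested by the work of Buffoni, Groves,
and Toland \cite{bgt} on water waves with nearly critical surface tension. There
the linear dispersion is known in closed form. Here the effect occurs at an
intermediate coupling where neither the ground state nor its spectrum is
explicit and no small parameter is available.

This difficulty is resolved in Sec.~II by means of exact sum rules. The solitary
waves are constructed in Sec.~III, and Sec.~IV summarizes what has been proved
and what remains open.

\section{Formulation and linear modes}

We adopt the oscillator units of Ref.~\cite{kp}, in which
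\begin{equation}\label{gpe}
i\frac{\partial\Psi}{\partial t}=-\frac12\Delta\Psi+\frac12\rho^2\Psi
+g|\Psi|^2\Psi-\mu\Psi,\qquad g=4\pi\gamma .
\end{equation}
Here $\rho$ is the distance from the $z$ axis and $\gamma>0$ is the product of
the linear density and the scattering length. The scalar product and norm in the
transverse plane are written $(\cdot,\cdot)$ and $\|\cdot\|$, and
$L[f]=(f,Lf)$. The ground state $\Psi_0(\rho)$ minimizes the energy subject to
$\|\Psi_0\|=1$. It is unique, positive and decreasing \cite{lsy}, and
$B=-\Psi_0'/\Psi_0$ grows like $\rho$ at infinity. By the implicit function
theorem it is analytic in $\gamma$. We write $\langle F\rangle=(\Psi_0,F\Psi_0)$
and
\begin{equation}
V=g\Psi_0^2,\qquad W=\tfrac12\rho^2+V-\mu,\qquad
L_-=-\tfrac12\Delta_\bot+W,\qquad L_+=L_-+2V .
\end{equation}
Both operators have discrete spectrum, $L_-\ge0$ has kernel $\Psi_0$, and
$L_+>0$. The inverse $L_-^{-1}$ is taken on functions orthogonal to $\Psi_0$.

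Axisymmetric Bogoliubov modes with wave number $q$ satisfy
\begin{equation}\label{bog}
(L_++\epsilon)f=\omega h,\qquad (L_-+\epsilon)h=\omega f,\qquad \epsilon=q^2/2 .
\end{equation}
For $q\ne0$ the square of the lowest frequency $\omega(q)$ is the minimum of
$(L_++\epsilon)[f]/(L_-+\epsilon)^{-1}[f]$. Hence $\omega(q)>|vq|$ if and only
if
\begin{equation}
M_v(q)=L_++\epsilon-2v^2\epsilon\,(L_-+\epsilon)^{-1}
\end{equation}
is positive definite. A centrifugal barrier only increases $M_v$, so the Landau
velocity is $v_L=\inf_q\omega(q)/|q|$.

Define a number $s=2c^2$ and a function $b\perp\Psi_0$ by
\begin{equation}
\frac1s=L_+^{-1}[\Psi_0],\qquad \zeta=sL_+^{-1}\Psi_0=\Psi_0+b .
\end{equation}
The maximum principle gives $\zeta>0$. For real $f=\alpha\Psi_0+w$ with
$w\perp\Psi_0$,
\begin{equation}\label{form}
M_v[f]=L_+[w-\alpha b]+(s-2v^2+\epsilon)\alpha^2
+\epsilon\|w\|^2-2v^2\epsilon\,(L_-+\epsilon)^{-1}[w].
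\end{equation}
For small $q$ this form is positive definite on $\alpha=0$. Its minimum $D(q)$
on $\alpha=1$ is then analytic in $(q^2,v,\gamma)$, and $M_v>0$ exactly when
$D>0$. The minimizer is $w=b+O(q^2)$, so
\begin{equation}\label{D}
D(q)=2(c^2-v^2)+\tfrac12\left[\beta+O(c^2-v^2)\right]q^2+O(q^4),
\end{equation}
where
\begin{equation}
\beta=1+\|b\|^2-Y,\qquad Y=sL_-^{-1}[b].
\end{equation}
Thus $c$ is the speed of sound and $\omega^2=c^2q^2+\beta q^4/4+O(q^6)$. The
rest of this section proves the following statement.

\medskip
\noindent(A) {\it The coefficient $\beta(\gamma)$ is positive for
$\gamma\le1+\sqrt2$. It is negative for $\gamma\ge10$, and whenever $c^4>25/4$.
If $\beta\ge0$, then $\omega(q)>c|q|$ for all $q\ne0$, so that $v_L=c$ if and
only if $\beta\ge0$. If $\beta=0$, the coefficient of $q^4$ in $D$ at $v=c$ is
strictly positive.}
\medskip

Being analytic, $\beta$ therefore has a finite, nonempty set of zeros.

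We first observe that a nonzero solution of Eq.~(\ref{bog}) with $\omega>0$ has
\begin{equation}\label{axis}
f(0)\ne0 .
\end{equation}
Otherwise take the solution real, with $h(0)\le0$. The functions $y_1=f/\Psi_0$
and $y_2=-h/\Psi_0$ obey
\[
\frac{(\rho\Psi_0^2y_1')'}{2\rho\Psi_0^2}=(2V+\epsilon)y_1+\omega y_2,\qquad
\frac{(\rho\Psi_0^2y_2')'}{2\rho\Psi_0^2}=\epsilon y_2+\omega y_1 .
\]
Integration from the axis gives Volterra equations with nonnegative kernels, so
$y_1,y_2\ge0$. The second equation also gives
$\langle\epsilon y_2+\omega y_1\rangle=0$. Hence $f=0$ and then $h=0$, a
contradiction.

Next we use the breathing mode, whose frequency is exactly $2$ \cite{pr}. With
$\Psi_1=\Psi_0+\rho\Psi_0'$, which is orthogonal to $\Psi_0$, direct
differentiation gives
\begin{equation}\label{breath}
L_-(\rho^2\Psi_0)=-2\Psi_1,\qquad L_+\Psi_1=2(\mu-\rho^2)\Psi_0 .
\end{equation}
The squares of the positive frequencies at $q=0$ are the min-max values of
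$L_+[f]/L_-^{-1}[f]$ on radial $f\perp\Psi_0$. They are continuous in
$\gamma\ge0$ and simple by Eq.~(\ref{axis}), so they never cross. At $\gamma=0$
the frequencies are $2,4,6,\dots$, and the breathing mode therefore stays lowest
for all $\gamma$. For radial $f\perp\Psi_0$ we conclude that
\begin{equation}\label{gap}
L_+[f]\ge4L_-^{-1}[f],\qquad L_+[f]\ge2\|f\|^2 .
\end{equation}
The second inequality follows from the first, together with
$\|f\|^4\le L_-[f]L_-^{-1}[f]$ and $L_-\le L_+$.

We now collect bounds on the four numbers
\begin{equation}
e=\langle\rho^2\rangle,\qquad u=\tfrac12\langle V\rangle,\qquad
\tau=u/e,\qquad r=s/4u .
\end{equation}
Integration by parts gives $(\rho^2\Psi_0,\Psi_1)=-e$ and $(V\Psi_0,\Psi_1)=u$.
Pairing the second relation (\ref{breath}) with $\Psi_0$ yields $\mu=e+u$. Thus
$e$ is the energy per particle and $\|\Psi_0'\|^2=e-2u$. A Gaussian trial
function gives $e^2\le1+2\gamma$, and the uncertainty principle gives
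$e(e-2u)\ge1$. The Schwarz inequality applied to
$2e\le\langle\max(3e-\rho^2,0)\rangle$ gives $4\le9\pi e\|\Psi_0^2\|^2$.
Together these imply
\begin{equation}\label{eos}
ue\ge\frac{8\gamma}9,\qquad
\frac{8\gamma}{9(1+2\gamma)}\le\tau<\frac12,\qquad
u\le\frac{\gamma}{\sqrt{1+2\gamma}} .
\end{equation}

The function $b$ solves $L_+b=(s-2V)\Psi_0$, and
$L_+[\zeta]=(\zeta,2V\Psi_0)=s$. Pairing the equation for $b$ with $b$ and with
$\Psi_1$ gives the sum rules
\begin{equation}\label{sum}
L_+[b]=4u-s,\qquad (b,\rho^2\Psi_0)=u .
\end{equation}
Since $L_-[\rho^2\Psi_0]=2e$, the second implies $L_-^{-1}[b]\ge u^2/2e$. Also
$L_-[b]=s-(\zeta,2V\zeta)$ and $s^2\le4u\,(\zeta,2V\zeta)$. Hence
\begin{equation}\label{mom}
Y\ge\tfrac12su\tau,\qquad L_-[b]\le s(1-r).
\end{equation}

To bound $s$, consider $b_1=b+\tau\Psi_1$, which is orthogonal to both $\Psi_0$
and $\rho^2\Psi_0$. Equations (\ref{breath}) and (\ref{sum}) give
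\[
2u(2-\tau)-s=L_+[b_1]=-2(b_1,V\Psi_0)=-(b_1,\Delta_\bot\Psi_0),
\]
and Eq.~(\ref{gap}) then gives $L_+[b_1]\le\frac12\|\Delta_\bot\Psi_0\|^2$. The
Cartesian derivatives of the ground state obey
$L_+\partial_j\Psi_0=-x_j\Psi_0$. Pairing with $\partial_j\Psi_0$ and summing
over $j$, we find
\[
\tfrac12\|\Delta_\bot\Psi_0\|^2+\langle WB^2\rangle+2\langle VB^2\rangle=1 .
\]
Because $2W=B^2-B'-B/\rho$, an integration by parts shows that
\[
6\langle WB^2\rangle=\langle B^4-2B^3/\rho\rangle
\ge-\langle B^2/\rho^2\rangle\ge-\|\Delta_\bot\Psi_0\|^2,
\]
where we used $\|\Delta_\bot\Psi_0\|^2=\|\Psi_0''\|^2+\|\Psi_0'/\rho\|^2$.
Further, $\langle V\rho B\rangle=u$, and $\langle V\rho^2\rangle\le2ue$ because
$V$ is decreasing. The Schwarz inequality thus gives
$2\langle VB^2\rangle\ge\tau$. It follows that
$\|\Delta_\bot\Psi_0\|^2\le3(1-\tau)$ and
\begin{equation}\label{sbound}
2u(2-\tau)-\tfrac32(1-\tau)\le s\le2u(2-\tau).
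\end{equation}

The weak-coupling part of (A) is now immediate. Equations (\ref{gap}) and
(\ref{sum}) give $Y\le s(4u-s)/4\le u^2$ and $b\ne0$, while $u\le1$ for
$\gamma\le1+\sqrt2$ by Eq.~(\ref{eos}).

For the remainder of the section we assume $\beta\ge0$ and put $S=c^4=s^2/4$.
Define a positive measure on $l>0$ by $(b,F(L_-/s)b)=\int lF(l)\,dm(l)$, and add
to it a point mass $\beta$ at $l=0$. Then
\begin{equation}\label{m}
\int dm=\bar Y\equiv1+\|b\|^2\ge Y,\qquad \int(1-l)\,dm=1,\qquad
\int l^2dm\le1-r .
\end{equation}
The Schwarz inequality reads $(\bar Y-1)^2\le\bar Y(1-r)$, which implies
$r\bar Y\le5/4$. It also implies $\bar Y<2$ if $r>1/2$. If $r\le1/2$,
Eq.~(\ref{sbound}) forces $u\le3/4$ and then $4u-s\le3/2$, so $\|b\|^2\le3/4$ by
Eq.~(\ref{gap}).

If $\tau\ge2/5$, Eq.~(\ref{mom}) gives $S\le5rY$. If $\tau<2/5$, then
$\gamma<9/2$ and $e^2<10$. Since $r\le1-\tau/2$, we have in that case
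$S=4r^2\tau^2e^2\le40r\tau^2(1-\tau/2)\le5.12\,r$. In all cases,
\begin{equation}\label{key}
\|b\|^2<1,\qquad S\le5.12\,r\bar Y,\qquad S\le25/4 .
\end{equation}
For $\gamma\ge10$, however, Eq.~(\ref{eos}) gives $\tau>0.42$ and
$u^2\ge80\tau/9$. As $\sqrt\tau\,(2-\tau)$ is increasing for $\tau<1/2$,
Eq.~(\ref{sbound}) gives $s>5.2$, in conflict with $S\le25/4$. This proves the
assertions on the sign of $\beta$.

It remains to control all wave numbers. Set $v=c$ and $t=\epsilon/s$ in
Eq.~(\ref{form}), and bound its first term below by $4L_-^{-1}[w-\alpha b]$. The
resulting form is diagonal in the eigenbasis of $L_-$. It is positive definite
in $w$, because
\begin{equation}\label{den}
\frac{l(1-l-t)}{l+t}\le(1-\sqrt t)^2,\qquad
St(1-\sqrt t)^2\le\frac{25}{64}\qquad(0<t<1),
\end{equation}
so that the denominator below is positive for all $t>0$. Minimizing over each
component of $w$, we obtain $M_c[f]\ge\epsilon\alpha^2G(t)$ with
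\begin{equation}
G(t)=1+\int\frac{l(l+t-1)}{l+t+Stl(l+t-1)}\,dm .
\end{equation}
The added point mass does not contribute here. For $t\ge1/4$ the integrand is at
least $-16/39$ by Eq.~(\ref{den}), and $\bar Y<2$ gives $G>0$.

For $0<t\le1/4$ we replace the leading $1$ by $\int(1-l)\,dm$ and find
\begin{equation}\label{G}
G(t)=t\int\frac{1/l-S(1-l)^2+St(1-l)}{1+tJ}\,dm,\qquad J=\frac1l+S(l+t-1),
\end{equation}
the integrand being extended to $l=0$ by continuity. We split
$1/l-S(1-l)^2=ST+R$, where
\[
T=1-\frac S6+\Big(\frac S4-1\Big)l-l^2,\qquad
R=\frac1l+(3l-2)S_1,\qquad S_1=S-\frac{S^2}{12}.
\]
Since $0<S_1\le3$, we have $R\ge2\sqrt{3S_1}-2S_1\ge0$. We claim that the
integrand in Eq.~(\ref{G}) is at least $ST$, or equivalently that
\begin{equation}\label{claim}
R+St(1-l-TJ)\ge0 .
\end{equation}
There are three cases.

(i) If $l\ge1$, then $-T\ge l(l-1)$ and $J\ge1/l$, which suffices.

(ii) If $l<1$ and $T\le0$, the integrand is positive because
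$Sl(1-l)^2\le4S/27<1$.

(iii) If $T>0$, then $l<2/3$, since $T(2/3)=-1/9$ and $T$ decreases beyond that
point. Hence $J\le1/l$. Once $J$ is replaced by $1/l$, the inequality
(\ref{claim}) is linear in $t$ and true at $t=0$. At $t=1/4$ it reads
\[
\frac{k_0}l+(12-S)\,l\ge6-\frac{5S}{12},\qquad k_0=\frac4S+\frac S6-1,
\]
and holds if $4k_0(12-S)\ge(6-5S/12)^2$. Now $k_0\ge5/6$ for $S\le3$, and
$k_0\ge0.63$ for all $S$. With these constants in place of $k_0$, convexity
reduces the last inequality to the endpoints of $[0,3]$ and $[3,25/4]$. There it
follows from $40>36$, $30>22.6$, $22.68>22.6$ and $14.49>11.6$.

Finally, Eqs.~(\ref{m}) and (\ref{key}), with $\bar Y(3-\bar Y)\le9/4$, give
\begin{equation}
\int T\,dm\ge r-\frac S{12}(3-\bar Y)\ge r\Big(1-5.12\times\frac3{16}\Big)
=\frac r{25}.
\end{equation}
Thus $G(t)\ge rSt/25$ for $t\le1/4$. We conclude that $M_c(q)>0$ for every
$q\neq0$, and that $D(q)\ge rS\epsilon^2/(25s)$ for small $q$ at $v=c$. This
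completes the proof of (A).

\section{Nonlinear waves}

A wave $\Psi(\rho,\xi)$ with $\xi=z-vt$ satisfies
\begin{equation}\label{tw}
\tfrac12\Psi''-iv\Psi'=L_-\Psi+g(|\Psi|^2-\Psi_0^2)\Psi ,
\end{equation}
where primes now denote $\xi$ derivatives. By complex conjugation we may take
$v>0$. Let $\Sigma^k$ be the space of radial functions with norm
$\|f\|_k=\|(-\Delta_\bot+\rho^2)^{k/2}f\|$. We call a solution a solitary wave
if
\[
\min_\phi\|e^{-i\phi}\Psi-\Psi_0\|_2+\|\Psi'\|_1
\]
tends to zero as $|\xi|\to\infty$ without vanishing identically. The supremum of
this quantity is the amplitude. Waves that differ by a translation or a constant
phase are identified. Our main result is the following.

\medskip
\noindent(B) {\it Let $\gamma_*$ be a zero of $\beta$. There are $\delta,K>0$
such that Eq.~(\ref{tw}) has infinitely many solitary waves with the same
velocity $v$ whenever
\begin{equation}\label{region}
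|\gamma-\gamma_*|<\delta,\qquad c-\delta<v<v_L,\qquad
\text{and either }\ \beta\le0\ \text{ or }\ c-v>K\beta^2 .
\end{equation}
This range of $v$ is nonempty for each such $\gamma$. The waves are
exponentially localized, and so have finite energy and impulse. If $\gamma_*$ is
the smallest zero, then in a nonempty open part of the region (\ref{region})
there are, for every $n\ge2$, infinitely many waves with $n$ separated density
dips.}
\medskip

If $\gamma_*$ is the largest zero, the last condition in Eq.~(\ref{region})
holds automatically for $\gamma\ge\gamma_*$. A second statement describes the
neighborhood of the speed of sound at an arbitrary coupling.

\medskip
\noindent(C) {\it For every $\gamma>0$ there are $\delta,\delta'>0$ with the
following property for $c-\delta<v<c$. If $\beta>0$, there is exactly one
solitary wave of amplitude below $\delta'$, and its density on the axis is
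everywhere below $\Psi_0(0)^2$. If $\beta\le0$, and in particular if
$\gamma\ge10$, the density on the axis of any solitary wave of amplitude below
$\delta'$ takes values on both sides of $\Psi_0(0)^2$ at arbitrarily large
$\xi$.}
\medskip

We begin by removing the phase. Near the ground state we can write
\[
\Psi=e^{i\phi(\xi)}\Phi,\qquad \Phi=\Psi_0+U,\qquad U=f+i\chi,\qquad
\chi\perp\Psi_0,
\]
with $f$ and $\chi$ real. Put $\alpha=(\Psi_0,f)$, $j=(f,\chi')-(\chi,f')$, and
let $N=1+2\alpha+\|U\|^2$ be the linear density. Equation (\ref{tw}) conserves
the current ${\rm Im}(\Psi,\Psi')-vN$, which equals $-v$ for a solitary wave.
Hence
\begin{equation}\label{phase}
N\phi'=v(N-1)-j ,
\end{equation}
and Eq.~(\ref{tw}) becomes
\begin{equation}\label{U}
U''=2L_-U+2g(|\Phi|^2-\Psi_0^2)\Phi+2i(v-\phi')U'
+(\phi'^2-2v\phi'-i\phi'')\Phi .
\end{equation}
Here $\phi'$ is given by Eq.~(\ref{phase}) and $\phi''$ is fixed by
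$(\Psi_0,\chi'')=0$. Differentiation of Eq.~(\ref{phase}) shows that these two
prescriptions are consistent. Equation (\ref{U}) is the Euler-Lagrange equation
of the action
\begin{equation}\label{I}
I=\int\Big\{\tfrac12\|U'\|^2+L_-[U]+\tfrac g2\big\|2\Psi_0f+|U|^2\big\|^2
-vj-\frac{[v(N-1)-j]^2}{2N}\Big\}\,d\xi .
\end{equation}
It is reversible, that is, invariant under $U(\xi)\to U^*(-\xi)$. It also
conserves the Hamiltonian $H$ associated with $I$, with $\xi$ in the role of
time.

Write $I=I_2+I_3+I_4$, where $I_2$ is quadratic, $I_3$ is cubic and $I_4$ is the
remainder:
\begin{eqnarray}
I_2&=&\int\big\{\tfrac12\|U'\|^2+L_+[f]+L_-[\chi]-vj-2v^2\alpha^2\big\}\,d\xi,\\
I_3&=&\int\big\{2g(\Psi_0f,|U|^2)-2v\alpha(v\|U\|^2-j)+4v^2\alpha^3\big\}\,d\xi .
\end{eqnarray}
In Fourier space, minimization of the symbol of $I_2$ over $\hat\chi$ leaves
$M_v(q)[\hat f]$. For small $q$, further minimization at fixed $\hat\alpha$
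leaves $D(q)|\hat\alpha|^2$. The minimizer is
$(\hat f,\hat\chi)=\hat\alpha Z(q)$, where $Z$ is analytic, $Z(-q)=Z(q)^*$ and
$Z(0)=(\zeta,0)$. For $U=\alpha\zeta$ and $v=c$ the cubic term is
$\Gamma\int\alpha^3d\xi$, with
\begin{equation}
\Gamma=2g(\Psi_0,\zeta^3)+s(1-\|b\|^2).
\end{equation}
By Eq.~(\ref{key}) and $\zeta>0$, we have $\Gamma>0$ whenever $\beta\ge0$.

Following the method of Kirchg\"assner \cite{kirch}, we regard Eq.~(\ref{U}) as
an evolution equation for $(U,U')$ in $\Sigma^1\times\Sigma^0$, with domain
$\Sigma^2\times\Sigma^1$. We fix a coupling, set $v=c$, and treat nearby
$(\gamma,v)$ as parameters. The subspaces $\chi\perp\Psi_0$ for nearby $\gamma$
are identified by orthogonal projection. The linear part is a bounded
perturbation of a self-adjoint operator with compact resolvent. It therefore has
finitely many eigenvalues near the imaginary axis, and its resolvent at $iq$ is
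$O(1/|q|)$ for large real $q$. The nonlinear part is smooth, since
$\Sigma^1\subset L^6$.

These are the hypotheses of the center manifold theorem in Hilbert spaces
(Ref.~\cite{hi}, Chap.~2). It provides a locally invariant manifold, of any
prescribed finite smoothness in the variables and parameters, that contains
every solution remaining small for all $\xi$. At the base point the manifold is
tangent to the generalized eigenspace of the imaginary eigenvalues. The flow on
it is reversible.

At the base point $iq$ is an eigenvalue when $M_c(q)$ has a kernel. The
eigenvalue zero corresponds to the polynomial solutions
$Z(-i\partial_\xi)\alpha$ with $D(-i\partial_\xi)\alpha=0$. By (A) and the
Weierstrass preparation theorem, $D$ is a nonvanishing analytic factor times
\begin{equation}\label{P}
P(q)=q^2+p_0\quad(\beta\ne0),\qquad P(q)=q^4+p_2q^2+p_0\quad(\beta=0),
\end{equation}
where the alternatives refer to the base point, at which $p_0$ and $p_2$ vanish.

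If $\beta\ge0$ at the base point, the factor is positive, $p_0$ is comparable to
$c-v$, and (A) excludes all other imaginary eigenvalues. The manifold then has
dimension two or four. We can use $\alpha$ and its derivatives as coordinates,
and the flow takes the form
\begin{equation}\label{red}
P(-i\partial_\xi)\,\alpha+\Gamma_1\alpha^2+\dots=0 .
\end{equation}
The omitted terms are of at least third order, or quadratic with at least one
derivative. To find the sign of $\Gamma_1$, consider constant $U$. Eliminating
all components but $\alpha$ reduces the integrand of Eq.~(\ref{I}) to
$2(c^2-v^2)\alpha^2+[\Gamma+o(1)]\alpha^3$. There is thus a constant solution
with $\alpha\simeq-4(c^2-v^2)/(3\Gamma)$. It must solve Eq.~(\ref{red}), so
$\Gamma_1>0$ at the base point.

We can now prove (C). For $\beta>0$ the argument is the standard one. The
scaling $\alpha=-p_0\,a(\sqrt{p_0}\,\xi)/\Gamma_1$ gives $a''=a-a^2+o(1)$ as
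$v\uparrow c$. The branch of the unstable manifold with $a>0$ crosses $a'=0$
transversally, and returns to the origin by reversibility. The other branch
cannot turn back while it is small, because $\alpha''>0$ whenever $\alpha>0$ and
$\alpha'=0$. On the solitary wave $|\alpha'|\ll|\alpha|$, so the density on the
axis differs from $\Psi_0(0)^2$ by $2\Psi_0(0)\zeta(0)\alpha\,[1+o(1)]<0$.

For $\beta\le0$, write the reduced flow as $X'=AX+O(|X|^2)$, whatever its
dimension. Write the density excess on the axis as $\ell(X)+O(|X|^2)$, with
$\ell$ linear. At $v=c$, $\ell$ vanishes on no eigenvector of $A$, by
Eq.~(\ref{axis}) and $\zeta(0)>0$. Hence the forms $\ell,\ell A,\ell A^2,\dots$
have no common kernel, and this rank condition persists for nearby $v$. For $v$
slightly below $c$, $A$ has no real eigenvalue. Indeed, only the eigenvalues
near zero could be real. They equal $iq$ with $P(q)=0$, where $q$ is real and
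nonzero if $\beta<0$. If $\beta=0$, then $p_2=O(p_0)$ and $q^2$ is not real.

Suppose that the excess has one sign at large $\xi$. Along a sequence
$\xi_n\to\infty$, the functions $X(\xi_n+\xi)/|X(\xi_n)|$ converge to
$e^{A\xi}X_0$ with $|X_0|=1$. Then $\ell(e^{A\xi}X_0)$ has one sign and does not
vanish identically. This is impossible for an exponential polynomial without
real exponents, whose leading part contains a trigonometric sum of mean zero as
a factor. Statement (C) follows.

We turn to (B), with base point $\gamma_*$. From now on $C$ denotes positive
constants independent of $(\gamma,v)$. By Eq.~(\ref{D}), $p_2$ is a bounded
positive multiple of $\beta$ plus $O(c-v)$. For large $K$ and small $\delta$,
the inequalities $K\beta^2<c-v<\delta$ therefore imply $|p_2|<\sqrt{p_0}$ and
$P>0$. Since $M_v(q)$ stays positive away from $q=0$ by continuity, we get
$c-v_L\le K\beta^2$. The range of velocities in Eq.~(\ref{region}) is thus
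nonempty. Throughout that range $p_2<2\sqrt{p_0}$, while $v<v_L$ excludes real
roots of $P$. Hence
\begin{equation}\label{sf}
|p_2|<2\kappa^2,\qquad \kappa\equiv p_0^{1/4}\ll1 .
\end{equation}
The origin of the four-dimensional flow is consequently a saddle-focus: its
eigenvalues are $\pm\Lambda,\pm\Lambda^*$, with ${\rm Re}\,\Lambda>0$ and
${\rm Im}\,\Lambda>0$.

The first task is to find one small solitary wave, with estimates that are
uniform up to $v=v_L$. Let $d\le\kappa^4$ be the minimum of $P$, attained at
$q_0\in[0,\kappa]$, and let $k=\sqrt d/\kappa\le\kappa$. Then $P\le10\,d$ for
$|q\mp q_0|\le k$, $P\le4\kappa^4$ for $|q|\le k$, and
\[
\int\frac{dq}{P(q)}=\frac{\pi}{\kappa^2\sqrt{p_2+2\kappa^2}}\le\frac{\pi k}d .
\]
Let ${\cal H}$ be the Hilbert space with norm
$\|U\|_{\cal H}^2=\int(\|U\|_1^2+\|U'\|^2)\,d\xi$. The symbol of $I_2$ is at
least $C^{-1}P(q)\|\hat U\|_1^2$ on a fixed small interval around $q=0$. By (A)
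it is at least $C^{-1}(\|\hat U\|_1^2+q^2\|\hat U\|^2)$ outside that interval.
Using also $\|U(\xi)\|\le C\int\|\hat U\|\,dq$, we obtain
\begin{equation}\label{coer}
\|U\|_{\cal H}^2\le\frac Cd\,I_2,\qquad \sup_\xi\|U\|^2\le\frac{Ck}d\,I_2 .
\end{equation}
When $\sup\|U\|$ is small, the bound $|j|\le\|U\|\,\|U'\|$ and the planar
Ladyzhenskaya inequality $\||U|^2\|\le C\|U\|\,\|U\|_1$ give
\begin{equation}\label{rem}
|I_3|\le C\sup\|U\|\;\|U\|_{\cal H}^2,\qquad
|I_4|+|dI_4(U)U|\le C\sup\|U\|^2\,\|U\|_{\cal H}^2 .
\end{equation}

Choose a nonzero function $F$ whose Fourier transform is smooth, even,
nonnegative and supported in $[-1,1]$. We use the trial field
$U_0=Z(-i\partial_\xi)\alpha_0$, with
\[
\alpha_0=-F(k\xi)\,(\cos q_0\xi+k/\kappa).
\]
The bounds on $P$ give $I_2(U_0)\le Cd/k$. In Fourier space $I_3(U_0)$ is a
cubic form in $\hat\alpha_0$. Its kernel is close to $\Gamma$, because
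$\hat\alpha_0$ is supported in $|q|\le2\kappa$. Since $\hat\alpha_0\le0$ there
are no cancellations, and
\[
I_3(U_0)\le\frac\Gamma2\int\alpha_0^3\,d\xi
\le-\frac{3\Gamma}{4\kappa}\int F^3d\xi<0 .
\]
The maximum of $I_2+I_3$ on the ray through $U_0$ is $4I_2^3/(27I_3^2)$, which
is at most $I_0\equiv Cd^2\kappa^4/k$. On the set $I_2\le9I_0$,
Eqs.~(\ref{coer}) and (\ref{rem}) give
\begin{equation}\label{small}
\sup\|U\|^2\le Cd\kappa^4,\qquad \|U\|^2_{\cal H}\le C\kappa^7,\qquad
|I_4|+|dI_4(U)U|\le C\kappa^4I_2 .
\end{equation}

Now let $\tilde I=I_2+I_3+\Theta(I_2/I_0)\,I_4$, where the smooth cutoff
$0\le\Theta\le1$ equals one below $8$ and zero above $9$. This functional is
$C^1$ on all of ${\cal H}$. It has a positive lower bound on a small sphere
about the origin. On the ray through $U_0$ it stays below $2I_0$ and tends to
$-\infty$. The mountain pass theorem, in the form that assumes no compactness
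\cite{willem}, supplies a sequence with $d\tilde I(U_n)\to0$ and
$\tilde I(U_n)\to I_*\in(0,2I_0]$. By Eq.~(\ref{small}),
\[
3\tilde I(U)-d\tilde I(U)U=[1+O(\kappa^4)]\,I_2(U).
\]
Thus $I_2(U_n)\le7I_0$ for large $n$, and the cutoff is inactive. Moreover
$dI(U_n)U_n-2I(U_n)\to-2I_*$, so Eq.~(\ref{rem}) keeps $\sup\|U_n\|$ away from
zero.

After translations and passage to a subsequence, $U_n$ converges weakly to some
$U\ne0$. Indeed, the transverse confinement makes the convergence strong on
bounded intervals of $\xi$, both in $\sup\|\cdot\|$ and in $L^4$. Apply
$dI(U_n)-dI(U)$ to $\eta\,(U_n-U)$, where $\eta(\xi)\ge0$ is smooth with compact
support. This gives
\[
\int\eta\,\Big\{\|U_n'-U'\|^2+2L_-[U_n-U]
-\frac{[{\rm Im}(U,U_n'-U')]^2}N\Big\}\,d\xi\to0 .
\]
The last term is dominated by the first because $\|U\|$ is small. The
convergence is therefore locally strong in ${\cal H}$, and $dI(U)=0$. With
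$\phi$ from Eq.~(\ref{phase}) we obtain a weak solution of Eq.~(\ref{tw}). The
cubic nonlinearity is subcritical in 3D, so interior elliptic estimates on unit
intervals of $\xi$ apply. Together with Eq.~(\ref{small}) they show that the
solution is a solitary wave whose amplitude tends to zero with $\kappa$. It is
thus a homoclinic orbit on the center manifold.

The second task is to derive infinitely many orbits from this one. The mechanism
is the spiraling near a saddle-focus, studied by Devaney \cite{devaney} and, for
reversible systems, by Champneys \cite{champneys}; see also Ref.~\cite{bs}. We
give a version that needs no transversality assumption.

Let $z_u$ be a smooth complex coordinate that vanishes on the local stable
manifold and whose linear part belongs to the eigenvalue $\Lambda$. Let $z_s$ be
its image under the reversing symmetry. The fixed points of that symmetry are
then given by $z_s=z_u$, and
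\begin{equation}\label{local}
z_s'=[-\Lambda+O(|z_s|+|z_u|)]\,z_s,\qquad
z_u'=[\Lambda+O(|z_s|+|z_u|)]\,z_u .
\end{equation}
The quadratic part of $H$ is invariant under the linearized flow, so it equals
${\rm Re}(h_0z_sz_u)$ for some complex $h_0$. It is also the Hamiltonian of that
flow. The symplectic form is nondegenerate on the spectral subspace of
$\{\pm\Lambda,\pm\Lambda^*\}$, because this set is invariant under a change of
sign. Since $\Lambda\neq0$, it follows that $h_0\ne0$.

The orbits that leave the origin form a circle. We label them by an angle
$\theta$, with $\theta=0$ for the homoclinic orbit just found. All of them have
$H=0$. Fix a small $r_0$. On its return the orbit $\theta=0$ crosses $|z_s|=r_0$
transversally, at a point with $z_u=0$. Nearby orbits cross at points that
depend continuously on $\theta$. If $z_u=0$ at the crossing for a sequence
$\theta\downarrow0$, these orbits are already infinitely many homoclinic orbits.

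Otherwise $z_u\ne0$ at the crossing for all small $\theta>0$. By
Eq.~(\ref{local}) the ratio $|z_u/z_s|$ then increases strictly. It reaches one
after an interval $\xi_1(\theta)$, which is continuous and tends to infinity as
$\theta\downarrow0$. During that interval $|z_s|$ decays exponentially, so the
error terms in Eq.~(\ref{local}) have bounded integrals. At its end,
$|z_s|=|z_u|\to0$ and
\[
\arg z_s=-\xi_1\,{\rm Im}\,\Lambda+O(1)\to-\infty ,
\]
where arguments are chosen continuously in $\theta$. At the same point $H=0$
gives $\cos\arg(h_0z_sz_u)\to0$, so $\arg(z_sz_u)$ remains bounded by
continuity. Consequently
\[
\arg z_u-\arg z_s=\arg(z_sz_u)-2\arg z_s\to+\infty ,
\]
and $z_u=z_s$ for infinitely many values of $\theta$. Each of these orbits meets
a fixed point of the reversing symmetry, and hence returns to the origin.

In both cases the new orbits stay close to the first orbit and its mirror image,
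so they solve the full equation. They decay exponentially because the origin is
hyperbolic. Different values of $\theta$ give different orbits, which proves the
first part of (B).

For the last part, put $\alpha=-p_0\,a(\kappa\xi)/\Gamma_1$ in Eq.~(\ref{red}).
The result is
\begin{equation}\label{kaw}
a''''+\sigma a''+a-a^2=O(\kappa),\qquad \sigma=-p_2/\kappa^2 ,
\end{equation}
a reversible perturbation, small in $C^1$ on bounded sets, of the steady
Kawahara equation \cite{kawahara}. We use two published theorems. Call a
homoclinic orbit nondegenerate if the stable and unstable manifolds have only
the direction of the flow as a common tangent along it. Buffoni, Champneys, and
Toland \cite{bct} proved that for $\sigma\le-2$ the unperturbed equation has an
even, nondegenerate homoclinic solution, which is a single positive pulse
\cite{at}. H\"arterich \cite{haerterich} proved that, in a smooth reversible
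four-dimensional flow, every neighborhood of a symmetric nondegenerate
homoclinic orbit to a saddle-focus contains, for each $n\ge2$, infinitely many
homoclinic orbits that follow it $n$ times.

At $\sigma=-2$ the origin is hyperbolic. Nondegeneracy makes the unstable
manifold transversal to the fixed plane of the symmetry, since a common tangent
vector would also be tangent to the stable manifold. The pulse therefore
persists in Eq.~(\ref{kaw}), symmetric and nondegenerate, for small $\kappa$ and
$\sigma$ near $-2$. When $\sigma$ is slightly above $-2$, H\"arterich's theorem
applies. Such values do occur. For $\gamma$ just below the smallest zero of
$\beta$, $\sigma$ passes from $-\infty$ to values above $-1$ as $c-v$ grows from
zero to a multiple of $\beta^2$. They lie in the region (\ref{region}) if $K$ is
chosen just above the limiting value of $(c-v)/\beta^2$ on the curve
$\sigma=-2$; this choice still ensures Eq.~(\ref{sf}), which is all that the
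construction used. Since $N\simeq1+2\alpha$, each passage along the pulse is a
dip in the linear density. This completes the proof of (B).

\section{Conclusion}

We have shown that the axisymmetric solitary waves of a cylindrical condensate
are not exhausted by the branches computed in Refs.~\cite{kp,kpl,mb2}. Near a
critical coupling $\gamma_*$, with $1+\sqrt2<\gamma_*<10$, the full 3D equation
has infinitely many solitary waves at each velocity in an interval. They include
bound states with arbitrarily many density dips. The homogeneous 1D model has
nothing comparable. The effect comes from the radial motion that accompanies a
sound wave, which is measured by $Y$ and cancels the usual Bogoliubov dispersion
at $\gamma_*$.

One coefficient decides the fate of the fast end of the Lieb-like branch. For
$\beta>0$, as at $\gamma=1$, a unique shallow dark soliton exists near the speed
of sound, in agreement with Ref.~\cite{kp}. For $\beta<0$, as at $\gamma=10$ and
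$20$, the Landau velocity is smaller than $c$ and no such soliton exists. In an
infinite cylinder the fundamental sequence at those couplings therefore cannot
end as a weak rarefaction pulse with $v\to c$. This does not affect the vortex
rings computed at lower velocities.

Several questions remain. We expect $\beta$ to have a single zero, but have
proved only that its zeros are finite in number; statement (B) applies at each
of them. The width $\delta$ is not explicit, so we do not know whether the
infinite multiplicity extends to $\gamma=10$ and beyond. Nor have we studied the
stability of the new waves, or whether they continue to bound trains of vortex
rings as the velocity is lowered.

\end{document}
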